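\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{{\mathbf T}^2}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Quantum ergodicity for perturbed maps]
{On quantum ergodicity for perturbed maps of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

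\begin{abstract}
We prove quantum unique ergodicity for perturbed cat maps along
suitable sequences of Planck constants. For any smooth Hamiltonian, and
all but countably many values of the coupling constant, all
eigenfunctions of the resulting nonlinear map become uniformly
distributed along a sequence of rational Planck constants tending to
zero. For a Baire generic Planck constant the quantized map has only
one invariant state.

The main step concerns Planck constants $1/N$. We construct a sequence
of integers $N$ along which equidistribution holds for every
perturbation of size $N^{-1+o(1)}$, even in the presence of a spin. For
perturbations of size $o(1/N)$ it holds for almost all $N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum ergodicity}
A hyperbolic matrix $A\in SL(2,\Z)$ defines a chaotic map of the torus
$\TT$, a ``cat map''. Under a parity condition, which we assume
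throughout, Hannay and Berry \cite{HB} attached to it a unitary
operator $U_h(A)$ on a space of dimension $N$, for each Planck constant
$h=1/N$. Smooth functions $f$ on $\TT$ become operators $\Op_h(f)$. The
construction works for any rational $h$. A sequence of normalized
eigenfunctions $\psi$ is {\em equidistributed} if
\begin{equation}\label{equi}
\langle \Op_h(f)\psi,\psi\rangle\to\int_{\TT}f
\qquad\text{for all } f\in C^\infty(\TT).
\end{equation}
By the quantum ergodicity theorem \cite{BDB, Ze}, this holds for most
eigenfunctions of a quantized ergodic map. Quantum {\em unique}
ergodicity \cite{RS} asks that it hold for all of them.

Kurlberg and Rudnick proved \eqref{equi} for Hecke eigenfunctions of
cat maps \cite{KR1}, and then for all eigenfunctions when $N$ runs over
a set of density one \cite{KR2}. Bourgain \cite{Bo} obtained a power
saving (see also \cite{OSV}), and Kurlberg, Ostafe, Rudnick and
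Shparlinski \cite{KORS} treated higher dimensions. Some values of $N$
must be left out, because of the scarred states of Faure, Nonnenmacher
and De Bi\`evre \cite{FND}.

\subsection{Beyond linear maps}
These results depend on the linearity of $A$, which gives a formula for
the quantum evolution at all times and makes it periodic. The usual
model of a {\em typical} chaotic map is instead a perturbed cat map
\cite{BO, KM}: one composes $A$ with the time $\eps$ flow of a smooth
real Hamiltonian $b$. For small $\eps$ this is an Anosov map, in general
not smoothly conjugate to $A$. Its quantization is
\begin{equation}\label{nonlinear}
U_{h,\eps}=U_h(A)\exp\left(\frac{2\pi i\eps}{h}\Op_h(b)\right).
\end{equation}
Here the evolution is understood only up to times of order $\log(1/h)$;
see \cite{No} for what can be deduced in that range. We know of no
published result giving \eqref{equi} for all eigenfunctions of a
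prescribed perturbation of this kind.

For any real $h\neq0$, conjugation by \eqref{nonlinear} makes sense as
an automorphism of the rotation algebra $\CA_h$ (see
section~\ref{sec:qm}). We prove:

\begin{thm}\label{thm:nonlinear}
Fix a cat map $A$ and a real function $b\in C^\infty(\TT)$. For every
real $\eps$ outside a countable set, there are dense open subsets
$\Omega_1\supseteq\Omega_2\supseteq\cdots$ of $(0,1)$ with the following
properties.

i) If $h_j\in\Omega_j$ are rational, then all eigenfunctions of
$U_{h_j,\eps}$ are equidistributed as $j\to\infty$. In particular this
happens along a sequence $h_j\to0$.

ii) If $h\in\bigcap_j\Omega_j$, then the canonical trace is the only
invariant state of $\CA_h$.
\end{thm}

For the linear map, uniqueness of the invariant state for almost all
$h$ is due to Narnhofer and Thirring \cite{NT}.

Theorem~\ref{thm:nonlinear} is deduced from a result for $h=1/N$, in
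which the cat map is coupled to a spin, as in \cite{KMM}. Let $\CS$ be a
finite dimensional Hilbert space, $R$ a unitary operator on $\CS$, and
$H$ a smooth function on $\TT$ whose values are Hermitian operators on
$\CS$. Put
\begin{equation}\label{U}
U=(U_{1/N}(A)\otimes R)\exp\left(i\Op_{1/N}(H)\right).
\end{equation}
We measure $H$ by the norm
$\|H\|_W=\sum_n(1+|n|)\,\|\widehat H(n)\|$.

\begin{thm}\label{thm:strong}
Let $\eta(N)\to0$. There is an infinite set of integers $\CN$, depending
only on $A$ and $\eta$, such that \eqref{equi} holds as $N\to\infty$ in
$\CN$, uniformly over all eigenfunctions of all operators \eqref{U} with
$$
\|H\|_W\leq N^{\eta(N)},\qquad \dim\CS\leq N^{\eta(N)} .
$$
\end{thm}

Thus a single sequence serves for every choice of subprincipal symbol,
and for \eqref{nonlinear} with $\eps$ as large as $N^{-1+o(1)}$. It also
gives quantum unique ergodicity for ergodic compact group extensions of
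$A$, a class of nonlinear partially hyperbolic maps
(Corollary~\ref{cor:skew}). For weaker perturbations we can take almost
all $N$:

\begin{thm}\label{thm:weak}
There is a set of integers $\CN^*$ of density one such that for all
$\kappa>0$ and $f\in C^\infty(\TT)$,
$$
\limsup_{N\to\infty,\ N\in\CN^*}\ \sup
\left|\langle\Op_{1/N}(f)\psi,\psi\rangle-\int_{\TT}f\right|
\ll_f\kappa^{1/9}.
$$
The supremum is over all normalized eigenfunctions of all operators
\eqref{U} with $\|H\|_W\leq\kappa$, with no restriction on $\dim\CS$.
\end{thm}

In particular the theorem of \cite{KR2} remains true for
\eqref{nonlinear} when $\eps=o(1/N)$. The proof makes no use of the
order of $A$ modulo $N$.

We do not settle the central case, in which $\eps\neq0$ is fixed and
$h=1/N$. The fractions we construct for Theorem~\ref{thm:nonlinear} have
large numerators, so that the dimension of the state space far exceeds
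$1/h$. Indeed the theorem does not need $\eps$ to be small, or the
classical map to be ergodic; compare the flooding of regular islands
observed in \cite{HKOS}. Also, the set $\CN$ is sparse, and for fixed
$\kappa$ Theorem~\ref{thm:weak} gives only approximate equidistribution.

\subsection{Outline of the argument}
Suppose that an eigenfunction is biased, in that some nontrivial Fourier
mode has a large expectation value. The bias is then present at all
times. In section~\ref{sec:uncertainty} we show that for the linear map,
a bias near time $0$ excludes a bias near time $t$, provided that
$A^t/N$ is sufficiently random modulo one. The idea of playing
noncommutativity at distant times against an invariant state comes from
\cite{NT}. The difficulty is to carry this exclusion past the $t$ kicks
$\exp(i\Op(H))$, when $t$ is a large multiple of $\log N$.

In section~\ref{sec:moduli} we construct integers $N$ for which
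observables at two different times almost commute, unless the difference
of the times lies in a thin set of ``links''. We also find many times
$t$ at which the exclusion holds, but which are not near any sum of two
or more links. At such times the kicks can be reordered and removed
(section~\ref{sec:strong}). This is a light cone argument, in the spirit
of \cite{LR} and of the theory of dual-unitary circuits \cite{BKP}. These
times are numerous enough for a positivity argument of van der Corput
type \cite{KMF}, which gives Theorem~\ref{thm:strong}.

In section~\ref{sec:nonlinear} we observe that for rational $\theta$, the
nonlinear map at $h=\theta+1/N$ has the form \eqref{U}, the quantization
at $\theta$ playing the part of the spin. This leads to
Theorem~\ref{thm:nonlinear}. Theorem~\ref{thm:weak} is proved in
section~\ref{sec:weak} by expanding the kicks in Fourier series.

\subsection{Notation}
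We write $e(z)=e^{2\pi iz}$, and use $f\ll g$ and $f=O(g)$
interchangeably. Implied constants may depend on $A$. Elements of $\Z^2$
are rows, points of $\TT$ are columns, and
$\omega(m,n)=m_1n_2-m_2n_1$. Expectation is denoted by $\EE$.

\section{Quantum mechanics on the torus}\label{sec:qm}

\subsection{The Hilbert space of states}
A {\em quantization} at Planck constant $h$ is a Hilbert space $\HH$
together with unitary operators $T(n)$, $n\in\Z^2$, and $U_h(A)$ such
that
\begin{equation}\label{relations}
\begin{split}
T(m)T(n)&=e\left(\tfrac12h\,\omega(m,n)\right)T(m+n),\\
U_h(A)^*T(n)U_h(A)&=T(nA).
\end{split}
\end{equation}
If $h=a/q$ in lowest terms, the {\em standard} quantization is
$\HH=L^2(\Z/q\Z)$ with
$$
T(n)\psi(Q)=e\left(\tfrac12hn_1n_2+hn_2Q\right)\psi(Q+n_1).
$$
These operators act irreducibly, and $T(qn)=(-1)^{aqn_1n_2}$. The parity
condition on $A$ is that each row has an even entry. It implies that
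$n\mapsto nA$ preserves $n_1n_2$ modulo $2$, so $U_h(A)$ exists by the
Stone--von Neumann theorem.

The eigenfunctions in the introduction are those of the standard
quantization. However, our proof of Theorem~\ref{thm:strong} uses only
\eqref{relations}, and {\em it holds uniformly over all quantizations at
$h=1/N$}. We will need this in section~\ref{sec:nonlinear}.

The rotation algebra $\CA_h$ is the universal $C^*$-algebra generated by
unitaries satisfying the first relation in \eqref{relations}. Its
canonical trace, which vanishes on $T(n)$ for $n\neq0$, is faithful. The
automorphism in Theorem~\ref{thm:nonlinear} is
$T(n)\mapsto V^*T(nA)V$, where
$V=\exp(2\pi i\eps h^{-1}\sum\widehat b(n)T(n))$.

\subsection{Observables}
For a smooth function $a:\TT\to\End\CS$ we put
$$
\Op_h(a)=\sum_{n\in\Z^2}T(n)\otimes\widehat a(n),
$$
an operator on $\HH\otimes\CS$. Scalar functions, and operators on
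$\HH$, are understood to act trivially on $\CS$. Unless stated otherwise
we take $h=1/N$ and omit the subscript. By \eqref{relations},
\begin{equation}\label{product}
\|\Op(a)\Op(a')-\Op(aa')\|\leq\frac\pi N\|a\|_W\|a'\|_W .
\end{equation}

\subsection{Cat maps}
Let $\xi$ be the eigenvalue of $A$ with $\lambda=|\xi|>1$. Then
$\lambda\geq(3+\sqrt5)/2$. Write $A^t=\xi^tE+\xi^{-t}E'$, where $E,E'$
are the spectral projections. Congruences between real matrices are
taken modulo integer matrices. For all $t\in\Z$ we have
\begin{equation}\label{homoclinic}
\xi^tE\equiv O(\lambda^{-|t|}).
\end{equation}
For nonzero $u,w\in\Z^2$, the algebraic integer
$$
(\xi-\xi^{-1})\,\omega(u,wE)=\omega(u,wA)-\xi^{-1}\omega(u,w)
$$
is nonzero, since $A$ has no rational eigenvector. Both it and its
conjugate are $O(|u||w|)$, and so
\begin{equation}\label{liouville}
(|u||w|)^{-1}\ll|\omega(u,wE)|\ll|u||w| .
\end{equation}
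Let $\Delta(j)$ be the distance from $A^j/N$ to the nearest integer
matrix. By \eqref{relations},
\begin{equation}\label{commutator}
\|[T(mA^i),T(m'A^j)]\|\ll|m||m'|\,\Delta(|i-j|).
\end{equation}

\subsection{Perturbations}
Let $U$ be as in \eqref{U}, and put $U_0=U_{1/N}(A)\otimes R$. Then
\begin{equation}\label{kicks}
U^t=U_0^t\,V_{t-1}\cdots V_1V_0,
\end{equation}
where
$$
V_j=e^{iH_j},\qquad
H_j=\sum_mT(mA^j)\otimes R^{-j}\widehat H(m)R^j .
$$
We will repeatedly use the inequality $\|[e^{iP},Q]\|\leq\|[P,Q]\|$,
valid for self-adjoint $P$.

We also record Egorov's theorem for a single step. Put
$C(x)=Re^{iH(x)}$ and
$\Lambda=(1+\|H\|_W)\sup_{|s|\leq1}\|e^{isH}\|_W$. Differentiating
$e^{-is\Op(H)}\Op(e^{isH})$ in $s$ and using \eqref{product} gives
$e^{i\Op(H)}=\Op(e^{iH})+O(\Lambda/N)$. By \eqref{product} again,
\begin{equation}\label{egorov}
U^*\Op(a)U=\Op\left(C^*(a\circ A)C\right)+O(\Lambda^2\|a\|_W/N).
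\end{equation}

\section{An uncertainty principle for time averages}
\label{sec:uncertainty}

\subsection{}
Fix $0<\delta<1$ and $0\neq n\in\Z^2$. From now on implied constants may
depend on them. Let $k$ be a positive even integer, and put
\begin{equation}\label{ell}
\ell=k\left\lceil3(16/\delta)^8\right\rceil .
\end{equation}
For $|\zeta|=1$ consider the self-adjoint contractions
$$
X_t=\frac1{2\ell}\sum_{j=0}^{\ell-1}
\left(\zeta T(nA^{t+j})+\overline\zeta\,T(-nA^{t+j})\right),
\qquad X=X_0 .
$$

\begin{lem}\label{lem:measure}
Suppose that $\|H\|_W\lambda^\ell/N$ is sufficiently small, and that $U$
has a normalized eigenfunction with
$|\langle T(n)\psi,\psi\rangle|\geq\delta$. Then for some $\zeta$ there
is a probability measure $\nu$ on the unit circle such that
$\nu(\{1\})\geq\delta/2$ and, for all $t\geq1$,
$$
\left|\int z^t\,d\nu\right|\leq
(4/\delta)^{2k}\,\|X_t^kV_{t-1}\cdots V_0X^k\| .
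$$
\end{lem}

\begin{proof}
By \eqref{commutator} and \eqref{kicks},
$$
\|U^{-j}T(n)U^j-T(nA^j)\|\leq\sum_{0\leq i<j}\|[H_i,T(nA^j)]\|
\ll\|H\|_W\lambda^j/N .
$$
Hence we may choose $\zeta$ so that
$\langle X\psi,\psi\rangle\geq3\delta/4$. Let $\Pi$ be the spectral
projection of $X$ on $[\delta/4,1]$. Since $X\leq\delta/4+\Pi$, we get
$\|\Pi\psi\|^2\geq\delta/2$.

Let $U\psi=z_0\psi$, and let $\nu$ be the spectral measure of
$z_0^{-1}U$ for the vector $\Pi\psi/\|\Pi\psi\|$. Its mass at $1$ is at
least $|\langle\Pi\psi,\psi\rangle|^2/\|\Pi\psi\|^2=\|\Pi\psi\|^2$.
Finally, $\Pi$ is the product of $X^k$ and a function of $X$ bounded by
$(4/\delta)^k$. Thus
$$
\left|\int z^t\,d\nu\right|\leq\|\Pi U^t\Pi\|
\leq(4/\delta)^{2k}\|X^kU^tX^k\|,
$$
and we conclude by \eqref{kicks}, since $XU_0^t=U_0^tX_t$.
\end{proof}

Let $u$ and $w$ be independent random vectors, which are sums of
respectively $2k$ and $k$ independent, uniformly chosen elements of
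$\{\pm nA^j:0\leq j<\ell\}$. Put
$$
S_N(t)=\EE\,e\left(\omega(u,wA^t)/N\right).
$$

\begin{prop}\label{prop:exclusion}
For all $v\in\Z^2$ and all $\zeta$, we have
$\|X_t^kT(v)X^k\|^2\leq S_N(t)$.
\end{prop}

\begin{proof}
Expanding the powers gives
$$
X_t^kT(v)=T(v)\,\EE\,cT(wA^t),\qquad X^{2k}=\EE\,c'T(u),
$$
where $c,c'$ are random numbers of modulus one. A random operator $Y$
satisfies $(\EE Y)(\EE Y)^*\leq\EE\,YY^*$. Taking $Y=cT(wA^t)X^k$, we
find
\begin{equation*}
\begin{split}
\|X_t^kT(v)X^k\|^2&\leq\|\EE_w\,T(wA^t)X^{2k}T(wA^t)^*\|\\
&\leq\EE_u\left|\EE_w\,e\left(\omega(u,wA^t)/N\right)\right| .
\end{split}
\end{equation*}
The inner expectation is the $k$-th power of an average of cosines. It
is nonnegative since $k$ is even.
\end{proof}

\subsection{A counting problem}
We call $N$ {\em good at time $t$} if $S_N(t)\leq(\delta/8)^{4k}$, that
is if
\begin{equation}\label{good}
(4/\delta)^{2k}S_N(t)^{1/2}\leq4^{-k}.
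\end{equation}

\begin{lem}\label{lem:good}
Let $N$ range over a finite set. Suppose that for all nonzero values of
$u$ and $w$, the average over $N$ of $e(\omega(u,wA^t)/N)$ has modulus
at most $(\delta/16)^{4k}$. Then all but a proportion $3\cdot16^{-k}$ of
these $N$ are good at time $t$.
\end{lem}

\begin{proof}
Let $F(x)=\sum_{0\leq j<\ell}\cos(2\pi nA^jx)$, so that
$$
\Prob(u=0)=\int(F/\ell)^{2k}\leq\int(F/\ell)^k=\Prob(w=0).
$$
Since $nE\neq0$ and $\lambda>2$, no nontrivial combination of the $nA^j$
with coefficients $0,\pm1$ vanishes. From
$e^{sy}\leq\cosh s+y\sinh s$ for $|y|\leq1$, we deduce that
$\int e^{sF}\leq(\cosh s)^\ell\leq e^{\ell s^2/2}$ for real $s$. Taking
$s=\sqrt{k/\ell}$ gives
$$
\int F^k\leq k!\,s^{-k}\int\cosh(sF)\leq(3k\ell)^{k/2}.
$$
By \eqref{ell}, both probabilities are at most $(\delta/16)^{4k}$. So the
average of $S_N(t)$ is at most $3(\delta/16)^{4k}$. As $S_N(t)\geq0$, the
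lemma follows from Markov's inequality.
\end{proof}

\section{Moduli with few nontrivial commutators}\label{sec:moduli}

\subsection{}
Let $K=\lceil20/\delta\rceil$ and $d=4K^3$, and let $\rho$ be an integer
tending to infinity. Put
$$
f_i=(10K)^i\rho\quad(1\leq i\leq d),\qquad M=400K^2f_d,
$$
$$
G=\lambda^{\rho/(2K)},\qquad s=\lfloor\rho/(6K^2)\rfloor .
$$
We consider the integers
\begin{equation}\label{moduli}
N=\tr A^M-g\det\left(A^{f_1}+\dots+A^{f_d}\right),
\qquad g\in\Z,\quad1\leq g\leq G .
\end{equation}
Note that $M$ and the $f_i$ are even, that $N\sim\lambda^M$, and that
$\log N$ has the order of magnitude of $\rho$.

For $x\in\Z^d$ write $\langle x\rangle=\sum x_if_i$. Looking at the last
nonzero coordinate, we see that
\begin{equation}\label{separation}
|\langle x\rangle|\geq6K\rho\qquad\text{if }0<\|x\|_1\leq4K .
\end{equation}
A {\em link} of index $p$, where $1\leq p\leq K$, is an integer
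$$
pM+\langle x\rangle+r,\qquad\|x\|_1\leq2p-2,\quad|r|\leq\rho .
$$
A {\em test time} of index $p$, where $2\leq p\leq K$, is an integer
$$
t=p(M-s)+\langle x\rangle,
$$
where $x$ has $p-1$ coordinates equal to $1$, $p-1$ coordinates equal to
$-1$, and the others zero. Since $ps\leq\rho$, a test time is a link. A
link of index $p$ is within $2Kf_d=M/(200K)$ of $pM$.

\begin{lem}\label{lem:sums}
No sum of two or more links is within $\rho$ of a test time.
\end{lem}

\begin{proof}
Suppose that a sum of $m\geq2$ links is within $\rho$ of
$t=p(M-s)+\langle x\rangle$. If their indices add up to $p'$, then the
sum is within $p'M/(200K)$ of $p'M$, and this forces $p'=p$. The sum is
therefore $pM+\langle y\rangle+r$, with $\|y\|_1\leq2p-2m$ and
$|r|\leq K\rho$. So $|\langle x-y\rangle|\leq(K+2)\rho$, and $x=y$ by
\eqref{separation}. But $\|x\|_1=2p-2$.
\end{proof}

\begin{lem}\label{lem:digits}
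Let $N$ be as in \eqref{moduli}.

i) If $0\leq j\leq(K+\frac12)M$ and $j$ is not a link, then
$\Delta(j)\ll\lambda^{-\rho/2}$.

ii) If $t$ is a test time of index $p$, then
$$
A^t/N\equiv((p-1)!)^2g^{p-1}\xi^{-ps}E+O(\lambda^{-\rho/2}).
$$
\end{lem}

\begin{proof}
Write $j=pM+r$ with $0\leq p\leq K$ and $|r|\leq M/2$. If $p=0$ then
$A^j/N=O(\lambda^{-M/2})$, so assume that $p\geq1$. Put
$$
B=\tr A^M-N=g\Big(\sum_i\xi^{f_i}\Big)\Big(\sum_i\xi^{-f_i}\Big).
$$
Then $B\geq1$ and $B^K\ll\lambda^{M/4}$. Since $A^M+A^{-M}=BI$ modulo
$N$, we have
$$
A^{pM}=P_p(B)A^M-P_{p-1}(B)I \mod N,
$$
where $P_0=0$, $P_1=1$ and $P_{p+1}(B)=BP_p(B)-P_{p-1}(B)$. The
polynomial $P_p$ is monic of degree $p-1$. From $N=\lambda^M+O(B)$ we get
$$
A^{M+r}/N=\xi^rE+O(B\lambda^{-M/2}),\qquad A^r/N=O(\lambda^{-M/2}).
$$
Thus $A^j/N\equiv P_p(B)\xi^rE+O(\lambda^{-M/4})$. Expanding $P_p(B)$ as a
Laurent polynomial in the $\xi^{f_i}$ gives
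$$
A^j/N\equiv\sum_{\|y\|_1\leq2p-2}c_y\,\xi^{r-\langle y\rangle}E
+O(\lambda^{-M/4}).
$$
There are $O(1)$ terms, and the $c_y$ are integers of size
$O(G^K)=O(\lambda^{\rho/2})$. By \eqref{homoclinic}, a term with
$|r-\langle y\rangle|\geq\rho$ is congruent to $O(\lambda^{-\rho/2})$.
This proves (i).

In case (ii) we have $r=\langle x\rangle-ps$, so by \eqref{separation}
only the term $y=x$ remains. As $\|x\|_1=2p-2$, this monomial arises only
from $B^{p-1}$, where it has coefficient $((p-1)!)^2g^{p-1}$.
\end{proof}

\subsection{}
Take $k=2\lfloor c_1\rho\rfloor$, where $c_1>0$ is small in terms of $A$
and $\delta$. For large $\rho$ we may then assume that
\begin{equation}\label{sizes}
\ell\leq\rho,\qquad(4/\delta)^{2k}\leq\lambda^{\rho/4},\qquad
|u||w|\leq G^{1/(10K)}
\end{equation}
for all values of $u$ and $w$, since $|u|,|w|\ll k\lambda^\ell$.

\begin{prop}\label{prop:most g}
If $c_1$ is small enough, then for all but $o(G)$ values of $g$ the
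integer \eqref{moduli} is good at every test time.
\end{prop}

\begin{proof}
Let $t$ be a test time of index $p$, and let $u,w\neq0$. By
Lemma~\ref{lem:digits}(ii),
$$
e\left(\omega(u,wA^t)/N\right)=e(\alpha g^{p-1})+O(G^{-1}),
\qquad\alpha=((p-1)!)^2\xi^{-ps}\omega(u,wE).
$$
Since $\lambda^s$ has the order of magnitude of $G^{1/(3K)}$, it follows
from \eqref{liouville} and \eqref{sizes} that
$G^{-1/2}\leq|\alpha|\leq G^{-1/(2K)}$ for large $\rho$. Apply Weyl's
inequality \eqref{weyl} with $a=\pm1$ and $q=\lfloor1/|\alpha|\rfloor$.
It shows that the average over $g$ is $O(G^{-c_2})$, where $c_2>0$ depends
only on $K$. For small $c_1$ this is at most $(\delta/16)^{4k}$. There are
$O(1)$ test times, so the result follows from Lemma~\ref{lem:good}.
\end{proof}

\section{Equidistribution for strong perturbations}\label{sec:strong}

\subsection{Reordering the kicks}
We keep the notation of section~\ref{sec:moduli}, and put $D=\dim\CS$.

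\begin{prop}\label{prop:reorder}
There is an integer $J$, depending only on $\delta$, such that for every
$N$ in \eqref{moduli} and every test time $t$,
$$
\|X_t^kV_{t-1}\cdots V_0X^k\|\leq
D^J\left(S_N(t)^{1/2}+O\left(\rho^3(1+\|H\|_W)^2\lambda^{-\rho/2}\right)
\right).
$$
\end{prop}

\begin{proof}
Let $\CF$ be the set of integers in $[0,t)$ which are obtained by adding
one or more links to an integer in $[0,\ell)$. The following differences
are {\em not} links:
\begin{itemize}
\item[(a)] $j'-j$, where $j\in\CF$, $j'\notin\CF$ and $j<j'<t$;
\item[(b)] $|j-i|$, where $0\leq i<\ell$ and $j\in[0,t)\setminus\CF$;
\item[(c)] $i-j$, where $t\leq i<t+\ell$ and $j\in\CF$.
\end{itemize}
Here (a) and (b) follow from the definition of $\CF$, since links exceed
$\ell$, and (c) follows from Lemma~\ref{lem:sums}. All these differences
are less than $(K+\frac12)M$, so Lemma~\ref{lem:digits}(i) applies to
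them.

The links form a union of $O(1)$ intervals, and a sum of more than $K$
links exceeds $t$. So we can divide $[0,t)$ into consecutive intervals
$I_1<\dots<I_J$, some possibly empty, each of which is contained in $\CF$
or disjoint from it. Here $J$ depends only on $\delta$. Let $Y_a$ be the
ordered product of the $V_j$ with $j\in I_a$, so that
$$
V_{t-1}\cdots V_0=Y_J\cdots Y_1 .
$$
Choose an orthonormal basis of $\CS$, and regard each $Y_a$ as a
$D\times D$ matrix whose entries are contractions on $\HH$. Put
$$
\beta=\rho^2(1+\|H\|_W)^2\lambda^{-\rho/2}.
$$

Suppose that $a<a'$, that $I_a\subseteq\CF$, and that $I_{a'}$ is disjoint
from $\CF$. We claim that every entry of $Y_a$ commutes with every entry
of $Y_{a'}$ up to $O(\beta)$. To see this, let $Y_a$ and $Y_{a'}$ act on
$\HH\otimes\CS\otimes\CS$, using {\em different} copies of $\CS$. The
commutators in question are the entries of the commutator of these two
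operators. Its norm is at most the sum of $\|[H_j,H_{j'}]\|$ over
$j\in I_a$ and $j'\in I_{a'}$, with the same convention. The spin parts
now commute, so by (a) and \eqref{commutator} each summand is
$O(\|H\|_W^2\lambda^{-\rho/2})$. As $t\ll\rho$, the claim follows.

In the same way, (b) shows that the entries of $Y_a$ commute with $X$ up
to $O(\beta)$ when $I_a$ is disjoint from $\CF$. By (c), they commute with
$X_t$ up to $O(\beta)$ when $I_a\subseteq\CF$.

Each entry of $Y_J\cdots Y_1$ is a sum of $D^{J-1}$ products
$Z=Z_J\cdots Z_1$, where $Z_a$ is an entry of $Y_a$. By the claim we may
move the factors with $I_a\subseteq\CF$ to the left of all the others.
This gives $Z=Z'Z''+O(\beta)$, where $Z'$ and $Z''$ are contractions which
commute up to $O(\beta)$ with $X_t$ and with $X$ respectively. Hence
$$
X_t^kZX^k=Z'\,X_t^kX^k\,Z''+O(k\beta).
$$
By Proposition~\ref{prop:exclusion}, this has norm at most
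$S_N(t)^{1/2}+O(\rho\beta)$. It remains to note that the norm of a
$D\times D$ matrix of operators is at most $D$ times the largest norm of
an entry.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:strong}
There is $c=c(A,\delta)>0$ with the following property. Let $\rho$ be
large, and let the integer \eqref{moduli} be good at every test time. If
$\|H\|_W\leq N^c$ and $D\leq N^c$, then every normalized eigenfunction of
$U$ satisfies $|\langle T(n)\psi,\psi\rangle|<\delta$.
\end{prop}

\begin{proof}
Suppose not, and let $\nu$ be the measure given by
Lemma~\ref{lem:measure}. By Proposition~\ref{prop:reorder}, \eqref{good}
and \eqref{sizes}, at every test time we have
\begin{equation}\label{decay}
\left|\int z^t\,d\nu\right|\ll
N^{cJ}\left(4^{-k}+\rho^3N^{2c}\lambda^{-\rho/4}\right)=o(1),
\end{equation}
provided that $c$ is small enough.

For $2\leq p\leq K$, choose indices
$i_1,i_1',\dots,i_{p-1},i_{p-1}'$ independently and uniformly from
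$\{1,\dots,d\}$, and put
$$
t=p(M-s)+\sum_{m=1}^{p-1}(f_{i_m}-f_{i_m'}).
$$
This is a test time unless two of the indices coincide, which has
probability at most $2K^2/d=1/(2K)$. Moreover
$$
\EE\,z^t=z^{p(M-s)}r(z)^{p-1},\qquad
r(z)=\Big|\frac1d\sum_iz^{f_i}\Big|^2\in[0,1].
$$
So by \eqref{decay}, the function
$$
Q(z)=\sum_{p=2}^K\left(1-\frac p{K+1}\right)r(z)^{p-1}\re z^{p(M-s)}
$$
satisfies $\int Q\,d\nu\leq\frac12+o(1)$.

On the other hand $Q\geq-2$ everywhere. This is clear where
$r(z)\leq\frac12$. Where $r(z)>\frac12$ we use
$$
\sum_{p=1}^K\left(1-\frac p{K+1}\right)\re y^p\geq-\frac12
\qquad(|y|\leq1),
$$
which follows from the positivity of the Fej\'er kernel and the minimum
principle. Take $y=r(z)z^{M-s}$, divide by $r(z)$, and remove the term
$p=1$. Since $Q(1)\geq K/2-1$ and $K\geq20/\delta$, we obtain
$$
\int Q\,d\nu\geq\frac\delta2\left(\frac K2-1\right)-2\geq\frac52,
$$
a contradiction.
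\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:strong}.}
Let $j\geq2$, and take $\delta=1/j$. By Proposition~\ref{prop:most g},
for all large $\rho$ there is a $g$ for which \eqref{moduli} is good at
every test time, simultaneously for all $0<|n|\leq j$. Choose such an
integer $N_j$, so large that $N_j\geq j$, that
$\eta(N_j)\leq c(A,1/j)$, and that Proposition~\ref{prop:strong} applies
to all these $n$. For the eigenfunctions in question we then have
$$
\left|\langle\Op(f)\psi,\psi\rangle-\int_{\TT}f\right|\leq
\frac1j\sum_n|\widehat f(n)|+\sum_{|n|>j}|\widehat f(n)| .
$$
So we may take $\CN=\{N_j\}$. \qed

\section{Nonlinear maps}\label{sec:nonlinear}

\subsection{The system at a rational Planck constant}
Fix a rational $\theta\in(0,1)$. Let $\CS$ be the space of the standard
quantization at $\theta$, with operators $T_\theta(n)$ and
$R=U_\theta(A)$. Put
$$
W_n(x)=e(nx)T_\theta(n),\qquad H_b=\sum_n\widehat b(n)W_n .
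$$
Let $\CW$ be the closed span of the $W_n$ in $L^2(\TT,\End\CS)$. For real
$\kappa$ put $v=e^{i\kappa H_b}$, and define
$$
\alpha_0(a)=R^*(a\circ A)R,\qquad\alpha_\kappa(a)=v^{-1}\alpha_0(a)v .
$$
Since $\alpha_0(W_n)=W_{nA}$, and $W_mW_n$ is a multiple of $W_{m+n}$,
these are unitary operators on $\CW$. So are the translations
$\sigma_ya(x)=a(x+y)$.

The next proof is a form of the Mautner phenomenon, or of Brin's use of
stable and unstable holonomies \cite{Br}.

\begin{prop}\label{prop:ergodic}
For all $\kappa$ outside a discrete subset of $\R$, the only elements of
$\CW$ fixed by $\alpha_\kappa$ are the constant multiples of the identity.
\end{prop}

\begin{proof}
We have $\alpha_\kappa^j(a)=c_j^{-1}\alpha_0^j(a)c_j$, where $c_0=I$ and
$c_{j+1}=\alpha_0^j(v)c_j$. Also $\sigma_y\alpha_0=\alpha_0\sigma_{Ay}$.
It follows that
\begin{equation}\label{mautner}
\alpha_\kappa^j\sigma_{A^jy}\alpha_\kappa^{-j}(a)
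=z_j\,\sigma_y(a)\,z_j^{-1},\qquad z_j=c_j^{-1}\sigma_y(c_j),
\end{equation}
and that
$$
z_{j+1}-z_j=c_j^{-1}\,
\alpha_0^j\left(v^{-1}\sigma_{A^jy}(v)-I\right)\sigma_y(c_j).
$$
The last formula makes sense for complex $\kappa$. If $y$ lies on the
contracting eigenline of $A$, it gives
$$
\|z_{j+1}-z_j\|_\infty\ll
\lambda^{-j}\exp\left(2j\,|\operatorname{Im}\kappa|\,\|H_b\|_\infty\right),
$$
locally uniformly in $\kappa$. Hence $z_j$ converges to a function $Z_y$
which is continuous in $x$, analytic in $\kappa$ in a strip about $\R$,
unitary for real $\kappa$, and equal to $I$ for $\kappa=0$.

Now let $\kappa$ be real and $\alpha_\kappa(a)=a$. Since $A^jy\to0$, the
left side of \eqref{mautner} tends to $a$ in $L^2$. Therefore
\begin{equation}\label{holonomy}
a=Z_y\,\sigma_y(a)\,Z_y^{-1}.
\end{equation}
The inverse of $\alpha_\kappa$ has the same form as $\alpha_\kappa$, with
$\alpha_0^{-1}$ and $\alpha_0^{-1}(v^{-1})$ in place of $\alpha_0$ and $v$.
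So the same conclusion holds on the expanding eigenline. Setting
$Z_{y+y'}=Z_y\,\sigma_y(Z_{y'})$ for $y,y'$ on the two lines, we obtain
for every $y\in\R^2$ a function $Z_y$ with the properties above, which is
independent of $a$ and satisfies \eqref{holonomy}.

For $y=\theta(-m_2,m_1)^T$ with $m\in\Z^2$, the translation $\sigma_y$
acts on $\CW$ as conjugation by $W_m$. So $a$ commutes almost everywhere
with $L_m=Z_yW_m$. Consider the linear map
$$
P\mapsto\left([P,L_{(1,0)}(x)],\,[P,L_{(0,1)}(x)]\right),
\qquad P\in\End\CS .
$$
Its kernel contains the scalars. When $\kappa=0$ and $x=0$ it contains
nothing else, since the $T_\theta(n)$ act irreducibly. So some minor of
order $(\dim\CS)^2-1$ is nonzero there. By analyticity it is nonzero at
$x=0$ for all $\kappa$ outside a discrete set, and for such $\kappa$ it is
nonzero for $x$ near $0$.

Thus $a(x)$ is a scalar on a set of positive measure. As $a(Ax)$ is
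conjugate to $a(x)$, the ergodicity of $A$ shows first that $a$ is scalar
almost everywhere, and then that it is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonlinear}}
Exclude the countably many $\eps$ for which $\kappa=2\pi\eps/\theta$ is
exceptional in Proposition~\ref{prop:ergodic} for some rational $\theta$.
Let $\Omega_j$ be the set of $h\in(0,1)$ such that every invariant state
$\mu$ of $\CA_h$ satisfies
$$
|\mu(T(n))|<1/j\qquad(0<|n|\leq j).
$$
Assertion (ii) is then immediate, and so is (i), since an eigenfunction
defines an invariant state. We must show that $\Omega_j$ is open and
dense.

Suppose that $h_i\to h\in(0,1)$, and that $\mu_i$ are invariant states
showing that $h_i\notin\Omega_j$. Along a subsequence, $\mu_i(T(n))$
converges for every $n$. Positivity passes to the limit, which therefore
defines a state of $\CA_h$. This state is invariant. Indeed, the
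exponential series shows that the coefficients of $V^*T(nA)V$ in terms of
the $T(m)$ form an element of $\ell^1(\Z^2)$ depending continuously on
$h$. So $h\notin\Omega_j$, and $\Omega_j$ is open.

For density, fix a rational $\theta\in(0,1)$, and let $\CN$ be given by
Theorem~\ref{thm:strong} with $\eta(N)=(\log N)^{-1/2}$. We show that
$h=\theta+1/N$ lies in $\Omega_j$ for all large $N\in\CN$. If not, there
are $n\neq0$ and infinitely many $N\in\CN$ for which $\CA_h$ has an
invariant state with $|\mu_N(T(n))|\geq1/j$.

The assignment
$$
T(m)\mapsto T(m)\otimes T_\theta(m)=\Op_{1/N}(W_m)
$$
defines a homomorphism $\CA_h\to\CA_{1/N}\otimes\End\CS$. It preserves the
normalized traces, so it is injective. It carries our automorphism to the
restriction of the one defined by \eqref{U}, with $H=(2\pi\eps/h)H_b$.
Extend $\mu_N$ to a state of the larger algebra and take a limit point of
its time averages. This gives an invariant extension.

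The GNS representation of this extension acts on a space $\HH\otimes\CS$.
The automorphism is implemented there by a unitary $U$ fixing the cyclic
vector $\psi_N$. The operator $Ue^{-i\Op(H)}(I\otimes R)^{-1}$ commutes
with $\End\CS$ and conjugates $T(m)$ into $T(mA)$. Hence $U$ has the form
\eqref{U} for some quantization at $1/N$. Since $\dim\CS$ and $\|H\|_W$
are bounded, Theorem~\ref{thm:strong} applies to $\psi_N$.

Along a subsequence, the limit
$$
\mu(a)=\lim\langle\Op(a)\psi_N,\psi_N\rangle
$$
exists for every smooth $a:\TT\to\End\CS$. By \eqref{egorov} we have
$\mu\circ\alpha_\kappa=\mu$, where $\kappa=2\pi\eps/\theta$. For scalar
$f$, Theorem~\ref{thm:strong} and \eqref{product} give
$\|\Op(f)\psi_N\|\to\|f\|_{L^2}$. Applying this to the entries of $a$, we
get $|\mu(a)|\ll_\theta\|a\|_{L^2}$. So $\mu$ is represented on $\CW$ by a
vector fixed by $\alpha_\kappa$. By Proposition~\ref{prop:ergodic} this
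vector is a multiple of $W_0=I$, and hence $\mu(W_n)=0$. This contradicts
$|\mu_N(T(n))|\geq1/j$. \qed

\subsection{Compact group extensions}
We give a second application, this time with $h=1/N$. Let $\mathcal G$ be
a compact connected Lie group and $Y$ a smooth map from $\TT$ to its Lie
algebra. Consider the skew product
$$
\Phi(x,g)=(Ax,\exp(Y(x))g)
$$
on $\TT\times\mathcal G$. Given an irreducible unitary representation
$\pi$ on $\CS$, we quantize $\Phi$ by \eqref{U}, with $R=I$ and
$H=-i\,d\pi(Y)$. Let $P$ be any orthogonal projection of rank one on
$\CS$. To $f\in C^\infty(\TT\times\mathcal G)$ we attach the symbol
$$
a_f(x)=\dim\CS\int_{\mathcal G}f(x,g)\,\pi(g)P\pi(g)^{-1}\,dg .
$$

\begin{cor}\label{cor:skew}
Suppose that $\Phi$ is ergodic for Haar measure, and let $\eta(N)\to0$.
There is an infinite set of integers $N$ along which
$$
\langle\Op(a_f)\psi,\psi\rangle\to\int_{\TT\times\mathcal G}f,
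$$
uniformly over all $\pi$ whose highest weight has length at most
$N^{\eta(N)}$, all $P$, and all normalized eigenfunctions $\psi$.
\end{cor}

\begin{proof}
The quantities $\dim\CS$, $\|H\|_W$ and $\Lambda$ are bounded by powers of
one plus the length of the highest weight. For $\Lambda$ this holds
because $\|e^{isH}\|_W\ll(1+\|H\|_{C^4})^4$. So all three are $N^{o(1)}$,
and we take the set given by Theorem~\ref{thm:strong} for a suitably
enlarged $\eta$.

By Schur's lemma $a_1=I$, and hence $\|a_f\|_W\ll_f1$. If $f>0$, then
\eqref{product} applied to $\sqrt{f(\cdot,g)}$ gives
$\Op(a_f)\geq-O_f(1/N)$. Thus any limit point of the functionals
$f\mapsto\langle\Op(a_f)\psi,\psi\rangle$ is a probability measure $\mu$.
It is $\Phi$-invariant by \eqref{egorov}, since
$C^*(a_f\circ A)C=a_{f\circ\Phi}$. By Theorem~\ref{thm:strong} it projects
to Lebesgue measure on $\TT$.

We finish with Furstenberg's argument \cite{Fu}. The right translates of
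$\mu$ by $\mathcal G$ are invariant measures whose average is Haar
measure. Since that is ergodic, almost all of them equal Haar measure,
and then so does $\mu$.
\end{proof}

\section{Weak perturbations for almost all integers}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. Fix $\delta$ and $n$ as
in section~\ref{sec:uncertainty}. Let $x$ be a large integer, and consider
$x<N\leq2x$. We now take
$$
K=\lceil4/\delta\rceil,\qquad t_0=\lceil3\log x/\log\lambda\rceil,
$$
and let $k$ be the largest even integer for which
$\lambda^\ell\leq x^{1/5}$. By \eqref{ell},
\begin{equation}\label{k weak}
k\geq c_0\delta^8\frac{\log x}{\log\lambda},\qquad
(\delta/16)^{4k}\geq x^{-(\delta/16)^7},
\end{equation}
where $c_0>0$ is an absolute constant.

\begin{lem}\label{lem:almost all}
All but $o(x)$ of the integers $x<N\leq2x$ are good at each of the times
$t_0,2t_0,\dots,Kt_0$.
\end{lem}

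\begin{proof}
Let $t$ be one of these times, and let $u,w\neq0$. For large $x$ we have
$|u|,|w|\leq x^{1/4}$. By \eqref{liouville}, the number
$$
Z=\omega(u,wA^t)=\xi^t\omega(u,wE)+O(1)
$$
satisfies $x^2<|Z|\leq x^{4K}$. By Lemma~\ref{lem:reciprocal}, the average
of $e(Z/N)$ is $O(x^{-1/(32K^2)})=O(x^{-\delta^2/800})$. In view of
\eqref{k weak}, Lemma~\ref{lem:good} applies.
\end{proof}

Let $N$ be good at these times, and suppose that
$\|H\|_W\leq\kappa\leq c_0\delta^9/20$. Then $\kappa Kt_0\leq k$. Expanding
each $V_j$ in its exponential series, we get
$$
V_{t-1}\cdots V_0=\sum_{v\in\Z^2}T(v)\otimes B_v,\qquad
\sum_v\|B_v\|\leq e^{\kappa t}.
$$
Suppose that some normalized eigenfunction has
$|\langle T(n)\psi,\psi\rangle|\geq\delta$, and let $\nu$ be the measure of
Lemma~\ref{lem:measure}. Proposition~\ref{prop:exclusion} and \eqref{good}
give
$$
\left|\int z^{pt_0}\,d\nu\right|\leq e^k4^{-k}=o(1)\qquad(1\leq p\leq K).
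$$
Hence the nonnegative function $(K+1)^{-1}|\sum_{p=0}^Kz^{pt_0}|^2$ has
integral $1+o(1)$ against $\nu$. But the atom at $1$ alone contributes at
least $(K+1)\delta/2>2$. So for large $x$ there is no such eigenfunction.

We have excluded a set of integers of density zero for each $n\neq0$ and
each rational $\delta\in(0,1)$. There is a single set of density zero which
contains all but finitely many elements of each of these countably many
sets. Let $\CN^*$ be its complement. For every $n\neq0$ and $\kappa>0$ we
then have
$$
\limsup_{N\to\infty,\ N\in\CN^*}\ \sup|\langle T(n)\psi,\psi\rangle|
\leq(20\kappa/c_0)^{1/9}.
$$
Summing over the Fourier series of $f$ proves Theorem~\ref{thm:weak}. \qed

\appendix
\section{Background on exponential sums}

\subsection{}
Weyl's inequality \cite[Lemma 2.4]{Va} states that if $(a,q)=1$ and
$|\alpha-a/q|\leq q^{-2}$, then for $j\geq1$ and $\epsilon>0$,
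\begin{equation}\label{weyl}
\sum_{1\leq g\leq G}e(\alpha g^j)\ll_{j,\epsilon}
G^{1+\epsilon}\left(\frac1q+\frac1G+\frac q{G^j}\right)^{2^{1-j}}.
\end{equation}

\subsection{}
We also use Heath-Brown's derivative test \cite[Theorem 1]{He}. Let
$j\geq3$, and let $F$ be a smooth real function on $[0,x]$ with
$0<\mu\leq|F^{(j)}|\leq C\mu$. Then, with $\sigma=1/(j(j-1))$,
$$
\sum_{1\leq m\leq x}e(F(m))\ll_{C,j,\epsilon}x^{1+\epsilon}
\left(\mu^\sigma+x^{-\sigma}+x^{-2\sigma}\mu^{-2\sigma/j}\right).
$$

\begin{lem}\label{lem:reciprocal}
Let $J\geq3$ be an integer. If $x^2<|Z|\leq x^J$, then
$$
\sum_{x<N\leq2x}e(Z/N)\ll_Jx^{1-1/(2J^2)}.
$$
\end{lem}

\begin{proof}
Choose $3\leq j\leq J$ with $x^{j-1}<|Z|\leq x^j$, and take
$F(y)=Z/(x+y)$. Then $x^{-2}\ll_j\mu\ll_jx^{-1}$. So each of the three terms
in the bracket is $O_j(x^{-2\sigma/3})$, and $2\sigma/3>1/(2J^2)$.
\end{proof}

\end{document}
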